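\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ovs}{\mathfrak{ovs}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quart}{\tfrac{1}{4}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inder}{Inder}
\DeclareMathOperator{\End}{End}
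\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Jordan superalgebras of Krichever-Novikov type]
{Jordan superalgebras of Krichever-Novikov type:
characterization by their derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leidwanger and Morier-Genoud showed that the Krichever-Novikov Lie superalgebra of a punctured Riemann surface is the algebra of derivations of a certain Jordan superalgebra.
We prove the converse: up to an associative centre, no other Jordan superalgebra has these derivations.
We also settle Ovsienko's uniqueness conjecture, and its analogue in every genus.
It is true for Jordan superalgebras that are simple or centreless.
It is false for general commutative superalgebras, even simple ones on which the derivations act irreducibly.
\end{abstract}

\maketitle

\section{Introduction}

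The Lie algebras of Krichever and Novikov \cite{KN} date back to 1987.
They consist of the meromorphic vector fields on a compact Riemann surface with poles in a given finite set; see \cite{Sch2} for the general theory.
In 2011, Leidwanger and Morier-Genoud \cite{LMG2} attached to a punctured surface a Jordan superalgebra $\Jc_{KN}$, built from functions and half densities.
It is a Lie antialgebra in the sense of Ovsienko \cite{Ovs}, so it has an adjoint Lie superalgebra $\ovs(\Jc_{KN})$.
The main theorem of \cite{LMG2} relates it to the Krichever-Novikov Lie superalgebra $\Lf_{KN}$:
$$
\ovs(\Jc_{KN})\;\cong\;\Lf_{KN}\;\cong\;\Der(\Jc_{KN}).
$$

For the sphere with two punctures, $\Jc_{KN}$ is the full derivation superalgebra $\AK(1)$ and $\Lf_{KN}$ is the centreless Neveu-Schwarz superalgebra $\Kf(1)$.
In this case the isomorphisms are due to Ovsienko.
He conjectured \cite[\S1.2]{Ovs} that $\AK(1)$ is the only commutative superalgebra whose algebra of derivations is $\Kf(1)$.

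In this paper we turn both isomorphisms into characterizations.
Theorem~\ref{main} lists all Lie antialgebras with adjoint algebra $\Lf_{KN}$, and all Jordan superalgebras whose derivations, or inner derivations, form $\Lf_{KN}$.
Each of them is obtained from $\Jc_{KN}$ by adjoining an associative centre.
We assume no simplicity, unit, $\Z$-grading, topology or finiteness condition.
In particular, Ovsienko's conjecture holds for simple Jordan superalgebras, on every punctured surface.
Theorem~\ref{counter} shows that it fails without the Jordan identity: $\Lf_{KN}$ is the algebra of derivations of infinitely many simple commutative superalgebras, and acts irreducibly on each of them.

The central extensions of $\Lf_{KN}$ have been studied in \cite{Kre}, \cite{Sch1}, and the derivations of related Jordan superalgebras are computed in \cite{KR}, \cite{BEM}.
To our knowledge no converse was known, even for $\Kf(1)$.
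The classification results of \cite{KMZ}, \cite{ZS}, \cite{CK}, \cite{SZ} concern simple Jordan superalgebras with a grading, a topology or a unit, and we do not use them.
The only deep structure theorem we need is Zelmanov's theorem on prime Jordan PI-algebras \cite{Zel}.

Most of the work is done in Section~\ref{algeb}, over an arbitrary differential field.
Theorem~\ref{rigid} recovers the product of a Jordan superalgebra, modulo its centre, from any realization of its inner derivations as a large algebra of contact vector fields.
Theorem~\ref{class} deduces the classification for inner derivations and adjoint algebras.
Besides $\Jc_{KN}$, it covers all the simple doubles $\Jc_{\frac12}(A,D)$ of \cite[\S4]{LMG2}, and open Riemann surfaces of any topological type.

\section{Preliminary}\label{prem}

In this section we fix the notation and collect some elementary facts.
The ground field is $\C$.
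Ideals and submodules are $\Z_2$-graded, and homomorphisms are even but need not be unital.
A product of subspaces means the linear span of the products.

\subsection{Jordan superalgebras}
Let $J=J_0\oplus J_1$ be a Jordan superalgebra, and let $L_u$ be the left multiplication by $u$.
As a rule, $a,b,c$ denote even elements and $x,y$ odd ones.

\medskip
\noindent
\textbf{Inner derivations.}
The supercommutators $D_{u,v}=[L_u,L_v]$ are derivations of $J$.
For $d\in\Der(J)$, one has the standard identities
\begin{eqnarray}
[d,D_{u,v}]&=&D_{du,v}+(-1)^{\bar d\bar u}D_{u,dv},\label{inv}\\
D_{uv,w}&=&D_{u,vw}+(-1)^{\bar u\bar v}D_{v,uw}.\label{cyc}
\end{eqnarray}
The $D_{u,v}$ span an ideal $\Inder(J)$ of $\Der(J)$, which is zero if and only if $J$ is associative.
For $x$ odd, $D_{x,x}=2L_x^2$ and $D_{x,x}x=0$.

\medskip
\noindent
\textbf{Centre.}
The centre of $J$ is $Z(J)=\{z\in J\mid D_{z,J}=0\}$.
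It is an associative subalgebra, stable under $\Der(J)$ and annihilated by $\Inder(J)$.
For $z\in Z(J)$, one has $L_{zu}=L_zL_u$, and $L_z$ supercommutes with $\Inder(J)$.

\subsection{Lie antialgebras}
A \textit{Lie antialgebra} \cite{Ovs} is a commutative superalgebra $J$ in which $J_0$ is associative, $a(bx)=\half(ab)x$, and the right multiplications $R_x$ by odd elements are derivations.
It is a Jordan superalgebra \cite{McC}, \cite{LMG1}, and the axioms give
\begin{equation}\label{DLA}
D_{a,b}=0,\qquad D_{a,x}=-R_{ax},\qquad D_{x,y}=-[R_x,R_y].
\end{equation}

\noindent
\textbf{Adjoint Lie superalgebra.}
The Lie superalgebra $\ovs(J)$ of \cite{Ovs}, \cite{LMG1} has odd part $J_1$.
Its even part is the quotient of the symmetric square of $J_1$ by the relations $ax\odot y=x\odot ay$.
The bracket is determined by $[x,y]=x\odot y$ and $[x\odot y,w]=D_{x,y}w$, for $x,y,w\in J_1$.
There is a canonical homomorphism
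\begin{equation}\label{can}
\ovs(J)\to\Der(J),\qquad x\mapsto\sqrt{-1}\,R_x,\qquad x\odot y\mapsto D_{x,y}.
\end{equation}

\subsection{Differential fields}
Let $K\supset\C$ be a field with a $\C$-linear derivation $\partial:f\mapsto f'$, and let $k$ be its field of constants.
The Lie bracket $\{p,q\}=pq'-p'q$ on $K$ satisfies
\begin{equation}\label{wr}
p\{q,r\}+q\{r,p\}+r\{p,q\}=0,\qquad \{p,aq\}=a\{p,q\}+pqa'.
\end{equation}
The centralizer of an element $f\neq0$ is $kf$.

We call a $\C$-subspace of $K$ \textit{large} if its $k$-span is infinite dimensional.
By the Wronskian criterion, it remains large in any differential field extension of $K$.
A nonzero linear differential operator is $k$-linear and has a kernel of finite dimension over $k$. Hence
\begin{equation}\label{star}
\text{a nonzero linear differential operator preserves largeness.}
\end{equation}
In particular, such an operator cannot vanish on a large subspace.

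\begin{lem}\label{large}
Let $T$ be a large Lie subalgebra of $(K,\{\,,\,\})$, and let $0\ne f\in T$.

(i) No nonzero polynomial in $\ad f$ with coefficients in $k$ vanishes on $T$.
Hence, in a faithful representation of $T$, the operator of $f$ is not algebraic over $\C$, and in particular is not nilpotent.

(ii) Every nonzero ideal of $T$ is large and has zero centralizer.

(iii) A linear map $\theta:T\to T$ commuting with $\ad T$ is the multiplication by an element of $k$.

(iv) For all $f_1,\dots,f_4\in T$, one has $\sum_{\sigma\in S_4}\sgn(\sigma)\ad f_{\sigma(1)}\cdots\ad f_{\sigma(4)}=0$.
\end{lem}

\begin{proof}
Since $\ad f=f\partial-f'$ has order one, (i) and (ii) follow from \eqref{star}.

(iii) As $\{f,\theta f\}=0$, we have $\theta f=\lambda_ff$ with $\lambda_f\in k$.
If $f$ and $g$ are independent over $k$, then $\lambda_f=\lambda_{f+g}=\lambda_g$.
So $\lambda_f$ does not depend on $f$.

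(iv) This identity is classical.
Each monomial of the sum contains four differentiations, whereas a nonzero alternating expression in four functions needs at least $0+1+2+3$ of them.
\end{proof}

\subsection{Superalgebras of vector type}
The full derivation superalgebra \cite{McC} of $K$ is the Lie antialgebra $\Jc(K)=K\oplus\eta K$, which we normalize by
$$
a\circ b=ab,\qquad a\circ\eta q=\half\eta(aq),\qquad \eta q\circ\eta r=-\half\{q,r\}.
$$
For $f,p\in K$, define an even operator $e_f$ and an odd operator $o_p$ by
\begin{equation}\label{action}
\left\{
\begin{array}{lcl}
e_f(a)&=&fa'\\[4pt]
e_f(\eta q)&=&\eta(fq'-\half f'q)
\end{array}
\right.
\qquad
\left\{
\begin{array}{lcl}
o_p(a)&=&\eta(pa)\\[4pt]
o_p(\eta q)&=&pq'-p'q.
\end{array}
\right.
\end{equation}
These operators form the Lie superalgebra $\Lf(K)$ of contact vector fields:
$$
[e_f,e_g]=e_{\{f,g\}},\qquad [e_f,o_p]=o_{fp'-\frac12f'p},\qquad [o_p,o_q]=2e_{pq}.
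$$
A direct computation in $\Jc(K)$ gives
\begin{equation}\label{model}
R_{\eta p}=\half o_p,\qquad D_{a,b}=0,\qquad D_{a,\eta q}=-\quart o_{aq},\qquad D_{\eta q,\eta r}=-\half e_{qr}.
\end{equation}

\begin{defn}
An \textit{admissible pair} $(A,P)$ consists of a unital subalgebra $A\subset K$ and an $A$-submodule $P\subset K$ such that $\{P,P\}=A$ and $P$ is invertible, that is, $PQ=A$ for some $A$-submodule $Q\subset K$.
We put
$$
\Jc(A,P)=A\oplus\eta P,\qquad \Lf(A,P)=\{e_f+o_p\mid f\in P^2,\ p\in P\}.
$$
\end{defn}

Invertibility implies $P\otimes_AP\cong P^2$ and $\End_A(P)=A$.
Also $A\not\subset k$, for otherwise $P$ would lie in a $k$-line and $\{P,P\}$ would vanish.
A nonconstant element is transcendental over $k$, so $A$, $P$ and $P^2$ are large.

\begin{ex}
Let $A$ be a domain with a derivation $D$ such that $A\,D(A)=A$.
Then $(A,A)$ is admissible in the fraction field of $A$, and $\Jc(A,A)$ is isomorphic to the double $\Jc_{\frac12}(A,D)$ of \cite[\S4.1]{LMG2}.
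All simple doubles $\Jc_{\frac12}(A,D)$ arise in this way, since a differentially simple commutative algebra of characteristic zero is a domain.
One can also take for $A$ the holomorphic functions on any connected open Riemann surface, with $D=d/dz$ for a function $z$ without critical points \cite{GN}.
\end{ex}

The next statement extends \cite[Theorem 1]{LMG2} to admissible pairs.

\begin{prop}\label{direct}
Let $(A,P)$ be admissible, $\Jc=\Jc(A,P)$ and $\Lf=\Lf(A,P)$.

(i) One has $\ovs(\Jc)\cong\Lf=\Inder(\Jc)$, $\;Z(\Jc)=0$ and $\Lf\Jc=\Jc$.

(ii) One has $[\Lf_1,\Lf_1]=\Lf_0$ and $[\Lf_0,\Lf_1]=\Lf_1$.

(iii) If $\Der(A)=P^2\partial$, then $\Der(\Jc)=\Lf$.
\end{prop}

\begin{proof}
(i) The action of $\Lf$ on $\Jc$ is faithful because $A\not\subset k$.
The claims follow from \eqref{can}, \eqref{action}, \eqref{model} and $P\otimes_AP\cong P^2$.

(ii) The first equality is clear. For the second, use $2[e_{pr},o_q]-2[e_{pq},o_r]=3\,o_{p\{r,q\}}$.

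(iii) Let $d$ be an odd derivation.
Subtracting some $o_p$, we may assume $d(1)=0$.
Then $d$ commutes with $L_1$, which equals $1$ on $\Jc_0$ and $\half$ on $\Jc_1$, so $d=0$.
Now let $d$ be even.
Subtracting some $e_f$, we may assume $d(A)=0$.
Then $d$ acts on $\eta P$ as some $h\in A$, and $0=\{hp,q\}+\{p,hq\}=2h\{p,q\}$.
Thus $d=0$.
\end{proof}

\noindent
\textbf{Adjoining a centre.}
Let $Z$ be a commutative associative superalgebra and $\e:Z\to A\cap k$ a homomorphism. Both may be zero.
We write $\Jc\rtimes_\e Z$ for the commutative superalgebra $\Jc\oplus Z$ in which $\Jc$ and $Z$ are subalgebras and
$$
zu=\e(z)u,\qquad z\in Z,\ u\in\Jc.
$$
It is a Jordan superalgebra, since $u+z\mapsto(u+\e(z)\mathbf 1,z)$ embeds it in the direct product of the unital hull $\Jc(K)\oplus k\mathbf 1$ with $Z$.
Its centre is $Z$, and its algebra of inner derivations is $\Lf$.

\section{Geometric characterization}\label{geom}

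This section contains our two results on Riemann surfaces.
The first one relies on Theorem~\ref{class}, which is proved independently in Section~\ref{algeb}.

\subsection{Superalgebras of Krichever-Novikov type}
Let $X$ be a compact connected Riemann surface with $N\geq1$ points removed, regarded as a smooth affine curve.
Fix any square root of its canonical bundle, and let $\F_\lambda$, $\lambda\in\half\Z$, be the space of regular densities of weight $\lambda$.
The superalgebras of \cite{LMG2} are $\Jc_{KN}=\F_0\oplus\F_{-\frac12}$ and $\Lf_{KN}=\F_{-1}\oplus\F_{-\frac12}$.

To describe their products, choose a nonzero rational density $s$ of weight $-\half$, and put
$$
K=\C(X),\qquad \partial=s^2,\qquad A=\F_0,\qquad P=\{p\in K\mid ps\in\F_{-\frac12}\}.
$$
Then $k=\C$, the module $P$ is invertible, and $P^2\partial=\F_{-1}=\Der(A)$.
By \eqref{wr}, $2a\{p,q\}=\{ap,q\}+\{p,aq\}$, so $\{P,P\}$ is an ideal of $A$.
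It vanishes at no point of $X$: take $ps$ nonzero at the point and $qs$ with a simple zero there.
So $(A,P)$ is admissible.
Up to a rescaling of the odd parts, the definitions of \cite{LMG2} read
$$
\Jc_{KN}=\Jc(A,P),\qquad \Lf_{KN}=\Lf(A,P).
$$

The Lie algebra of vector fields on a smooth irreducible affine variety is simple \cite{Jor}.
A nonzero ideal of $\Lf_{KN}$ meets the even part, because $o_p^2=e_{p^2}$.
By Proposition~\ref{direct}(ii), $\Lf_{KN}$ is therefore simple.

\begin{thm}\label{main}
Let $J$ be an arbitrary Jordan superalgebra.

(i) Suppose that $J$ is a Lie antialgebra. Then $\ovs(J)\cong\Lf_{KN}$ if and only if $J\cong\Jc_{KN}\times Z$ for a purely even commutative associative algebra $Z$.

(ii) One has $\Inder(J)\cong\Lf_{KN}$ if and only if $J\cong\Jc_{KN}\rtimes_\e Z$ for a commutative associative superalgebra $Z$ and a homomorphism $\e:Z\to\C$.

(iii) One has $\Der(J)\cong\Lf_{KN}$ if and only if $J$ is as in (ii) and $\Der(Z)=0$.

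\noindent
In particular, if $J$ is simple or has zero centre, each of these conditions implies $J\cong\Jc_{KN}$.
\end{thm}

\begin{proof}
Parts (i) and (ii) are special cases of Theorem~\ref{class}.
We prove (iii), writing $\Lf=\Lf_{KN}$.

\medskip
\noindent
\textit{Step 1: the derivations of $J=\Jc_{KN}\rtimes_\e Z$.}
Every derivation preserves the centre $Z$ and the subspace $\Inder(J)J=\Jc_{KN}$.
By Proposition~\ref{direct}(iii) and the rule $zu=\e(z)u$,
$$
\Der(J)=\Lf\times\{\delta\in\Der(Z)\mid\e\delta=0\}.
$$
As $\Lf$ is simple, $\Der(J)\cong\Lf$ if and only if the second factor vanishes.

We claim that this forces $\Der(Z)=0$.
Otherwise take a homogeneous derivation $\delta\neq0$ of $Z$.
Then $\e\delta\ne0$, so there is an even $w\in\delta(Z)$ with $\e(w)=1$.
Let $\mf=\ker\e$.
For $m\in\mf$, the derivation $m\delta$ lies in the second factor, so $\mf w=0$.
Since $w^2-w\in\mf$, we get $w^3=w^2$.
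Thus $w^2$ is an idempotent with annihilator $\mf$, and $Z=\C w^2\oplus\mf$.
A derivation kills this idempotent and preserves its annihilator.
Hence $\delta(Z)\subset\mf$, a contradiction.

\medskip
\noindent
\textit{Step 2: if $\Der(J)=\Lf$, then $\Inder(J)=\Lf$.}
Otherwise $\Inder(J)=0$, since $\Lf$ is simple.
Then $J$ is associative, and $\Lf$ is a $J$-module.
By Lemma~\ref{large}(i) and the relation $o_p^2=e_{p^2}$, a homogeneous derivation that is nilpotent must vanish.

Let $x\in J_1$, $d\in\Lf_0$ and $\xi\in\Lf_1$.
We have $(xd)^2=x\,d(x)\,d$ and $(xd)^3=0$, so $xd=0$.
In particular $x\xi^2=0$.
Putting $a=\xi(x)$, we obtain $a\xi^2=[\xi,x\xi^2]=0$. Therefore
$$
(a\xi)^2=a\,\xi^2(x)\,\xi+a^2\xi^2=0,
$$
and so $a\xi=0$.
Then $(x\xi)^2=xa\xi=0$, and so $x\xi=0$.

The subspace $\{u\in J\mid u\Lf=0\}$ is stable under $\Lf$, and we have shown that it contains $J_1$.
It therefore contains $\Lf_1J$, which equals $\Lf J$ because $\Lf_0=[\Lf_1,\Lf_1]$.
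Consequently $d(u)d(v)=0$ for all $u,v\in J$, which means that $d^2$ is a derivation.
It commutes with $d$, so $d^2\in\C d$.
For $d\neq0$ this contradicts Lemma~\ref{large}(i).

Part (iii) follows from (ii) and the two steps.
\end{proof}

\subsection{Commutative superalgebras}
Adjoining a centre gives obvious exceptions to Ovsienko's conjecture, such as $\AK(1)\times\C$.
The real question is whether uniqueness holds among simple commutative superalgebras, or at least among those that are irreducible under their derivations.
We answer it by twisting $\Jc_{KN}$ with a bundle of algebras.
For modules over vector fields, this kind of twisting appears in the gauge modules of \cite{BFN}.

Let $S_5$ be the well known algebra of traceless symmetric $3\times3$ matrices, with the product
$$
u*v=uv+vu-\tfrac23\tr(uv)\,\mathrm{Id}.
$$
Let $S_2$ be its subalgebra of diagonal matrices. Below, $S$ stands for either of them.

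\begin{lem}\label{S}
(i) The operators $L_u$, $u\in S$, generate $\End(S)$.

(ii) If $\theta\in\End(S)$ satisfies $\theta c=c*\theta c$ for every idempotent $c$, then $\theta$ is scalar.

(iii) Let $E,E'$ be vector spaces and $\lambda\in\{2,\half\}$.
If a linear map $\gamma:E\otimes S\to E'\otimes S$ satisfies $\gamma L_u=\lambda L_u\gamma$ for all $u\in S$, then $\gamma=0$.
\end{lem}

\begin{proof}
For $v\in\C^3$ with $v^Tv=1$, put $c_v=\half(3vv^T-\mathrm{Id})$.
For $S_2$ we use only the three coordinate vectors $v$.
The $c_v$ are idempotents, and they span $S$.
The operator $L_{c_v}$ is diagonalizable and self-adjoint for the trace form.
Its eigenvalues are $1,\half,\half,-1,-1$ on $S_5$, and $1,-1$ on $S_2$.

(i) The orthogonal projection $\pi_v$ onto $\C c_v$ is a polynomial in $L_{c_v}$ without constant term.
Since $\tr(c_vc_w)=\quart(9(v^Tw)^2-3)$, one can choose among the $c_v$ a basis of pairwise non-orthogonal vectors.
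The corresponding products $\pi_v\pi_w$ span $\End(S)$.

(ii) Each $c_v$ is an eigenvector of $\theta$.
In $S_2$ these are three pairwise independent vectors of a plane.
In $S_5$ they form an irreducible variety, which must lie in a single eigenspace.

(iii) Taking matrix coefficients, we may assume $\gamma\in\End(S)$.
Its kernel is an ideal, so $\gamma$ is zero or invertible by (i).
But $L_{c_v}$ and $\lambda L_{c_v}$ have different spectra, so they are not conjugate.
\end{proof}

Let $\nabla=\mathrm d+\omega$ be a connection on $A\otimes S$, where $\omega$ is a regular $1$-form on $X$ with values in $\Der(S)$.
For $u\in K\otimes S$, write $u'=\nabla_\partial u$.
We define a commutative superalgebra $\Jc_\nabla=(A\otimes S)\oplus\eta(P\otimes S)$ by
$$
a\circ b=a*b,\qquad a\circ\eta q=\half\eta(a*q),\qquad \eta q\circ\eta r=\half(q'*r-q*r').
$$
Formulas \eqref{action} define a faithful action of $\Lf_{KN}$ on $\Jc_\nabla$.
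The rule $(u*v)'=u'*v+u*v'$ shows directly that each $o_p$ is a derivation.
Hence $\Lf_{KN}\subset\Der(\Jc_\nabla)$.

\begin{prop}\label{twist}
(i) The superalgebra $\Jc_\nabla$ is simple.

(ii) If no nonzero $A$-linear derivation of $A\otimes S$ commutes with $\nabla$, then $\Der(\Jc_\nabla)=\Lf_{KN}$.

(iii) If $\nabla$ is irreducible, then $\Jc_\nabla$ is an irreducible $\Lf_{KN}$-module.
\end{prop}

\begin{proof}
By Lemma~\ref{S}(i), the multiplications by even elements generate $A\otimes\End(S)$ on each of the two homogeneous components.

(i) Let $I$ be an ideal.
Then $I_0=\af\otimes S$ for an ideal $\af$ of $A$, and $I_1$ is an $A$-submodule containing $\eta(\af P\otimes S)$.
For $h\in A$ we have
$$
\eta(hq)\circ\eta r-\eta q\circ\eta(hr)=h'\,q*r .
$$
Taking $h\in\af$, we see that $\af$ is stable under all vector fields, so $\af=A$ or $\af=0$.
In the first case $I=\Jc_\nabla$.
In the second case the same formula gives $q*r=0$ for $\eta q\in I_1$ and all $r$, so $I=0$.

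(ii) Let $d$ be an even derivation.
Following the usual method for tensor products \cite{Blo}, we let $d$ act by commutator on the centroid of $A\otimes S$, which is $A$.
This action is a vector field.
After subtracting some $e_f$, we may thus assume that $d$ acts on the even part as an element $\delta\in A\otimes\Der(S)$.
On the odd part, $d-\delta$ commutes with $A\otimes\End(S)$, so it equals some $h\in A$.
Put $\delta'=[\nabla_\partial,\delta]\in K\otimes\Der(S)$.
The Leibniz rule for $\eta q\circ\eta r$ becomes
$$
(\delta'q)*r-q*(\delta'r)+2h\,(q'*r-q*r')=0 .
$$
The first two terms are $A$-linear in $q$, which forces $h=0$.
Then $\delta'L_u=2L_u\delta'$ for $u\in S$, and $\delta'=0$ by Lemma~\ref{S}(iii).
By hypothesis, $\delta=0$.

Now let $d$ be odd, and write $d(a)=\eta\,\theta(a)$ and $d(\eta q)=\gamma(q)$.
Then
$$2\theta(a*b)=\theta(a)*b+a*\theta(b).$$
By Lemma~\ref{S}(ii), $\theta$ acts on $1\otimes S$ as the multiplication by some $p\in P$.
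Subtracting $o_p$, we may assume $d(1\otimes S)=0$.
The Leibniz rule now gives $\theta L_u=\half L_u\theta$ and $\gamma L_u=2L_u\gamma$ for $u\in S$.
So $d=0$ by Lemma~\ref{S}(iii).

(iii) Let $M$ be a submodule.
On the even part, $o_po_q-o_qo_p$ is the multiplication by $2\{p,q\}$.
So $M_0$ is an $A$-submodule stable under $\nabla$, and equals $A\otimes S$ or $0$.
In the first case $M=\Jc_\nabla$.
In the second case, any $\eta q\in M_1$ satisfies $pq'=p'q$ for all $p\in P$, so $q=0$.
\end{proof}

\begin{thm}\label{counter}
For every punctured surface, there are infinitely many pairwise non-isomorphic simple commutative superalgebras $J$ such that $\Der(J)\cong\Lf_{KN}$ and $J$ is an irreducible $\Der(J)$-module.
\end{thm}

\begin{proof}
Take $S=S_5$.
The group $\mathrm{SL}_2$ acts on $S$ through $\mathrm{SO}_3$, irreducibly and by automorphisms.
Fix a nonconstant $z\in A$.
For each odd integer $m\geq1$, let $\nabla_m$ be the connection whose form $\omega$ is the image of
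$$
-\begin{pmatrix}0&1\\ z^m&0\end{pmatrix}\mathrm dz
$$
under $\mathfrak{sl}_2\to\Der(S)$.

For a polynomial $Q$ of odd degree, the equation $\mathrm d^2y/\mathrm dz^2=Q(z)y$ has differential Galois group $\mathrm{SL}_2$ over $\C(z)$, see \cite{Kov}, \cite{PS}.
This group is connected, so it is unchanged over the finite extension $K$.
Therefore $\nabla_m$ is irreducible, and its horizontal endomorphisms are scalars.
A nonzero scalar is not a derivation.
By Proposition~\ref{twist}, each $\Jc_{\nabla_m}$ has the required properties.

An isomorphism $\Jc_{\nabla_m}\cong\Jc_{\nabla_n}$ induces an automorphism of the centroid $A$ of the even part.
It also matches the even derivations, which act on the even part as the covariant derivatives.
So $\nabla_m$ is isomorphic to the pull-back of $\nabla_n$ by an automorphism of $X$.
The largest slope (Katz rank) of $\nabla_m$ over all punctures is $\ell(m+2)/2$, where $\ell$ is the largest order of a pole of $z$.
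It follows that $m=n$.
\end{proof}

\begin{ex}
Consider the sphere with two punctures.
By Theorem~\ref{main}, a simple Jordan superalgebra with derivation algebra $\Kf(1)$ is isomorphic to $\AK(1)$.
Now take $S=S_2$ and $\omega=0$.
We have $\Der(S_2)=0$, since a derivation satisfies $\delta c_v=2c_v*\delta c_v$ and $\half$ is not an eigenvalue of $L_{c_v}$.
By Proposition~\ref{twist}, $\AK(1)\otimes S_2$ is simple and has derivation algebra $\Kf(1)$.
So the conjecture also fails for simple commutative superalgebras that are $\half\Z$-graded with components of dimension two.
\end{ex}

\section{Algebraic characterization}\label{algeb}

In this section $K$ is an arbitrary differential field, as in Section~\ref{prem}.
We first show that the inner derivations of an ordinary Jordan algebra never form a large algebra of vector fields.
We then treat superalgebras modulo their centre, and finally split the centre off.

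\subsection{The even case}
Let $B$ be a Jordan algebra.
Put $U_u=2L_u^2-L_{u^2}$ and $V_{u,v}=2L_{uv}+2D_{u,v}$.
In a special Jordan algebra, $U_uw=uwu$ and $V_{u,v}w=uvw+wvu$, and one checks at once that
\begin{equation}\label{mac}
\begin{array}{c}
U_{U_vu}=U_vU_uU_v,\qquad [V_{u,v},V_{v,u}]=2L_{U_uv^2-U_vu^2},\\[5pt]
V_{u,v}^2=2U_uU_v+V_{U_uv,v}=2U_uU_v+V_{u,U_vu}.
\end{array}
\end{equation}
These are operator identities in two variables, so they hold in every Jordan algebra by Macdonald's theorem \cite{Jac}.

The algebra $B$ is \textit{nondegenerate} if $U_zB=0$ implies $z=0$.
It is a \textit{PI-algebra} if it satisfies an identity that fails in some special Jordan algebra.
We use the following theorem of Zelmanov \cite{Zel}.

\medskip
\noindent
\textit{A prime nondegenerate Jordan PI-algebra $B$ has a nonzero centre $Z$, and embeds in its central closure $F\otimes_ZB$, where $F$ is the fraction field of $Z$.
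This closure is either finite dimensional over $F$, or the Jordan algebra of a symmetric bilinear form over $F$.}

\begin{prop}\label{even}
If $B$ is a Jordan algebra, then $\Inder(B)$ is not isomorphic to a large Lie subalgebra of $K$.
\end{prop}

\begin{proof}
Suppose that $\gf=\Inder(B)$ is such a subalgebra.
By Lemma~\ref{large}(i), no nonzero element of $\gf$ is nilpotent on $B$.

Let $C$ be the sum of all ideals of $B$ contained in $Z(B)$.
If $d\in\gf$ maps $B$ into $C$, then $d^2=0$ and so $d=0$.
Hence $\Inder(B/C)=\gf$ and $Z(B/C)=Z(B)/C$.
Replacing $B$ by $B/C$, we may assume that no nonzero ideal of $B$ is central.

\medskip
\noindent
\textit{The algebra $B$ is nondegenerate.}
Let $\hat B$ be the unital hull, and let $I$ be the span of all $z\in B$ with $U_z\hat B=0$.
By \eqref{mac}, $I$ is stable under $U_b$ for $b\in\hat B$.
Since $2L_b=U_{b+1}-U_b-1$, it is an ideal.
Take such an element $z$, and $b\in B$.
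Then $z^2=U_z1=0$, and \eqref{mac} shows that $V_{z,b}$ and $V_{b,z}$ commute and have square zero.
So $4D_{z,b}=V_{z,b}-V_{b,z}$ is nilpotent, and must vanish.
Thus $I$ is central, and $I=0$.

Now suppose $U_zB=0$.
Then $U_{z^2}\hat B=U_z^2\hat B=0$, so $z^2\in I=0$.
It follows that $U_z\hat B=0$, and $z=0$.

\medskip
\noindent
\textit{The algebra $B$ is prime.}
By nondegeneracy, it is enough to show that two nonzero ideals $I_1,I_2$ have nonzero intersection.
Each $\gf_i=D_{I_i,B}$ is a nonzero ideal of $\gf$ that maps $B$ into $I_i$.
By Lemma~\ref{large}(ii), $0\neq[\gf_1,\gf_2]\subset\gf_1\cap\gf_2$.
Hence $I_1\cap I_2\neq0$.

\medskip
\noindent
\textit{The algebra $B$ is PI.}
Put $d_i=D_{a_i,b_i}$.
By Lemma~\ref{large}(iv), $B$ satisfies
$$
\sum_{\sigma\in S_4}\sgn(\sigma)\,[d_{\sigma(1)},[d_{\sigma(2)},[d_{\sigma(3)},[d_{\sigma(4)},d_5]]]](c)=0 .
$$
In the free associative algebra on $a_i,b_i,c$, we have $d_i=\quart\ad[a_i,b_i]$.
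The monomial $a_1b_1\cdots a_5b_5c$ then occurs on the left with a nonzero coefficient, so the identity fails there.

\medskip
We can now apply Zelmanov's theorem.
Choose $d=D_{a,b}\neq0$.
In both cases of the theorem, $d$ has finite rank over $F$ on the central closure; in the second case the rank is at most two.
So $d$ is algebraic over $F$, and hence so is $\ad d$.
Clearing denominators, we get
$$
\sum_iL_{z_i}(\ad d)^i(g)=0\qquad\text{for all }g\in\gf,
$$
with $z_i\in Z(B)$ not all zero.
For $0\neq z\in Z(B)$, the map $g\mapsto L_zg$ preserves $\gf$, because $L_zD_{u,v}=D_{zu,v}$.
It is injective and commutes with $\ad\gf$.
By Lemma~\ref{large}(iii), it is the multiplication by a nonzero element of $k$.
The relation above thus contradicts Lemma~\ref{large}(i).
\end{proof}

\subsection{Recovering the product}
The following lemma will exclude a degenerate case.

\begin{lem}\label{nil}
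Let $J$ be a Jordan superalgebra and $\df=\Inder(J)$.
Let $I$ be an ideal such that $J/I$ is associative and $D_{I,I}=0$.
Then $d^4=0$ for all homogeneous $d\in[\df,\df]$.
\end{lem}

\begin{proof}
We have $\df J\subset I$, so $d\in D_{I,J}$ by \eqref{inv}.
By \eqref{cyc}, $I^2\subset Z(J)$.
We obtain successively
$dJ\subset I$, $\;d^2J\subset I^2+I^2J$, $\;d^3J\subset I^2\,d(J)\subset I^2$, and $d^4J=0$.
\end{proof}

\begin{thm}\label{rigid}
Let $J$ be a Jordan superalgebra, and let $\iota:\Inder(J)\to\Lf(K)$ be an injective homomorphism whose image has large even part.
Then there is a unique pair, formed by an even linear map $\Phi:J\to\Jc(K)$ and a homomorphism $\e:J\to k$, such that for all $u,v\in J$
\begin{eqnarray}
\iota(D_{u,v})&=&D_{\Phi u,\Phi v},\label{R1}\\
\Phi(uv)&=&\Phi u\circ\Phi v+\e(u)\Phi v+\e(v)\Phi u.\label{R2}
\end{eqnarray}
Moreover, $\ker\Phi=Z(J)$, and $\Phi(du)=\iota(d)\Phi u$ for all $d\in\Inder(J)$.
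\end{thm}

\begin{proof}
We may assume that $K$ is algebraically closed.
Indeed, the Galois group of $\overline K/K$ commutes with $\partial$, so a unique solution over $\overline K$ is defined over $K$.
We identify $\df=\Inder(J)$ with its image
$$
\df=\{e_f+o_p\mid f\in T,\ p\in P\}.
$$
Here $T$ and $P$ are subspaces of $K$, and $T$ is large.

\medskip
\noindent
\textit{Step 1: $D_{J_0,J_0}=0$, and $P$ is large.}
The space $\gf=D_{J_0,J_0}$ is an ideal of $\df_0$.
By \eqref{inv}, an element of $\gf$ that vanishes on $J_0$ centralizes $\gf$.
If $\gf\neq0$, Lemma~\ref{large}(ii) shows that $\gf$ is large and isomorphic to $\Inder(J_0)$.
This contradicts Proposition~\ref{even}.

Suppose $P=0$, so that $J_0$ is central.
Then $D_{x,x}$ kills $J_0$ and $x$, and maps $J_1$ into $J_0x$.
So $D_{x,x}^2=0$, and $D_{x,x}=0$ by Lemma~\ref{large}(i).
Polarizing, we get $T=0$, which is absurd.
Hence $P$ contains some $p\neq0$.
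It then contains $fp'-\half f'p$ for all $f\in T$, and is large by \eqref{star}.

\medskip
\noindent
\textit{Step 2: separation of variables.}
Define $K$-valued pairings by
$$
D_{a,x}=-\quart o_{\langle a,x\rangle},\qquad D_{x,y}=-\half e_{\langle x,y\rangle}.
$$
The second one is symmetric.
By Step 1, $[o_p,D_{a,x}]=D_{o_pa,x}$ and $D_{a,x}b-D_{b,x}a=D_{a,b}x=0$. That is,
\begin{equation}\label{key}
\langle o_pa,x\rangle=p\langle a,x\rangle,\qquad o_{\langle a,x\rangle}b=o_{\langle b,x\rangle}a .
\end{equation}
Pairing the second equality with $y$ gives $\langle a,x\rangle\langle b,y\rangle=\langle b,x\rangle\langle a,y\rangle$.
So there are nonzero linear maps $\phi:J_0\to K$ and $\psi:J_1\to K$ such that
$$
\langle a,x\rangle=\phi(a)\psi(x).
$$
The symmetry of $\langle o_pa,o_qb\rangle$ now reads $p\,\phi(a)\psi(o_qb)=q\,\phi(b)\psi(o_pa)$.
Hence there is $\kappa\in K$ such that, for all $p$ and $a$,
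\begin{equation}\label{kappa}
\psi(o_pa)=\kappa\,p\,\phi(a).
\end{equation}

Identity \eqref{cyc} gives $\phi(ab)\psi(x)=\phi(a)\psi(bx)+\phi(b)\psi(ax)$.
Fix $b$ with $\phi(b)\neq0$.
Taking first $a=b$, and then any $a$, we find a linear map $\chi:J_0\to K$ with
\begin{equation}\label{chi}
\psi(ax)=\chi(a)\psi(x).
\end{equation}
Substitute this back, and apply $\psi$ to $D_{a,x}b=a(bx)-(ab)x$.
We obtain the addition formulas
\begin{equation}\label{add}
\phi(ab)=\phi(a)\chi(b)+\chi(a)\phi(b),\qquad \chi(ab)=\chi(a)\chi(b)+\tfrac\kappa4\phi(a)\phi(b).
\end{equation}
Since $D_{x,x}y=2(xy)x$, we also have
\begin{equation}\label{xx}
\psi(D_{x,x}y)=2\chi(xy)\psi(x).
\end{equation}
Finally, \eqref{inv} applied to $[e_f,D_{a,x}]$ gives
$$
\big(\phi(e_fa)-f\phi(a)'\big)\psi(x)+\phi(a)\big(\psi(e_fx)-f\psi(x)'+\half f'\psi(x)\big)=0 .
$$
So there is a linear map $\mu:T\to K$ such that
\begin{equation}\label{mu}
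\begin{array}{rcl}
\phi(e_fa)&=&f\phi(a)'-\mu(f)\phi(a),\\[4pt]
\psi(e_fx)&=&f\psi(x)'-\half f'\psi(x)+\mu(f)\psi(x).
\end{array}
\end{equation}

\medskip
\noindent
\textit{Step 3: $\kappa\neq0$.}
Suppose $\kappa=0$.
For $0\ne p\in P$ we have $\psi(e_{p^2}x)=\psi(o_po_px)=0$.
By \eqref{mu}, $\psi(x)'=\lambda\psi(x)$ for some $\lambda\in K$ independent of $x$.
By \eqref{mu} again, $\psi(D_{x,x}y)=\nu(x)\psi(y)$ for a quadratic map $\nu:J_1\to K$.
Since $D_{x,x}x=0$, the product of the polynomial maps $\nu$ and $\psi$ is zero, so $\nu=0$.
Then \eqref{xx} gives $\chi(J_1J_1)=0$.

Together with \eqref{chi} and \eqref{add}, this shows that $a+x\mapsto\chi(a)+\psi(x)\tau$ is a homomorphism from $J$ to the Grassmann algebra $K\oplus K\tau$.
Let $I$ be its kernel.
As $I_1=\ker\psi$, we have $D_{J_0,I_1}=0$.
For $x,y\in I_1$, it follows that
$$[o_p,D_{x,y}]=D_{o_px,y}-D_{x,o_py}=0\qquad\text{for all }p\in P.$$
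So $D_{x,y}=0$ by \eqref{star}, and $D_{I,I}=0$.
By Lemma~\ref{nil}, all elements of $[\df_0,\df_0]\neq0$ are nilpotent.
This contradicts Lemma~\ref{large}(i).

\medskip
\noindent
\textit{Step 4: the map $\Phi$.}
Replacing $(\phi,\psi)$ by $(\sqrt\kappa\,\phi,\psi/\sqrt\kappa)$, we may assume $\kappa=1$.
Put
$$\Phi(a+x)=\phi(a)+\eta\psi(x).$$
Apply $\psi$ to $e_fo_pa=o_pe_fa+[e_f,o_p]a$.
By \eqref{kappa} and \eqref{mu}, the result is $2\mu(f)\,p\,\phi(a)=0$, so $\mu=0$.
Applying $\psi$ to $o_po_px=e_{p^2}x$ then gives
\begin{equation}\label{phio}
\phi(o_px)=\{p,\psi(x)\}.
\end{equation}
By \eqref{kappa}, \eqref{mu} and \eqref{phio}, $\Phi$ commutes with the action of $\df$.
The same formulas show that $\phi(J_0)$ and $\psi(J_1)$ are large.

Put $\gamma(x,y)=\langle x,y\rangle-\psi(x)\psi(y)$.
By \eqref{inv} and \eqref{mu},
$$\{f,\gamma(x,y)\}=\gamma(e_fx,y)+\gamma(x,e_fy).$$
By \eqref{key} and \eqref{kappa}, $\gamma$ vanishes when one of its arguments lies in $\df_1J_0$.
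So the right-hand side is zero for all $f$ in the large space $P^2$, and $\gamma=0$.
In view of \eqref{model}, this proves \eqref{R1}.
Since $\phi$ and $\psi$ are nonzero, it also gives $\ker\Phi=Z(J)$.

\medskip
\noindent
\textit{Step 5: comparison of $\chi$ and $\phi$.}
Applying $\psi$ to $e_f(ax)=(e_fa)x+a(e_fx)$, we get
$$
\chi(e_fa)=f\chi(a)'.
$$
The space $\ker\phi$ is central, hence killed by $e_f$. Therefore $\chi(\ker\phi)\subset k$.

Fix $h=p\,\psi(x)\neq0$, with $p\in P$ and $x\in J_1$.
For $f\in T$ and $b\in J_0$, the element $hf\phi(b)'=\langle x,o_pe_fb\rangle$ belongs to $T$.
We may thus form
$$
e_{hf\phi(b)'}\,a-e_{hf\phi(a)'}\,b ,
$$
and this element lies in $\ker\phi$.
Applying $\chi$, we find
$$
hf\,\big(\phi(b)'\chi(a)'-\phi(a)'\chi(b)'\big)\in k\qquad\text{for all }f\in T.
$$
As $T$ is large, the expression in parentheses is zero.
Since $\phi(J_0)\not\subset k$, there is $t\in K$ such that $\chi(a)'=t\,\phi(a)'$ for all $a$.
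Replacing $a$ by $e_fa$ gives $t'f\phi(a)'=0$, so $t\in k$.

The map $\e=\chi-t\phi$ therefore takes its values in $k$.
By \eqref{add},
$$
\e(ab)=\e(a)\e(b)+(\quart-t^2)\,\phi(a)\phi(b).
$$
Since $\phi(J_0)$ is large, $t=\pm\half$, and $\e$ is multiplicative on $J_0$.
Changing $\Phi$ to $-\Phi$ preserves $\kappa$ and $\chi$, so we may assume $t=\half$.
Extend $\e$ by zero on $J_1$.
Then \eqref{chi} and \eqref{add} are exactly \eqref{R2} for $u$ even.

\medskip
\noindent
\textit{Step 6: products of odd elements.}
By Step 4, $\psi(D_{x,x}y)=-\half\psi(x)\{\psi(x),\psi(y)\}$.
So \eqref{xx} gives $\chi(xy)=-\quart\{\psi(x),\psi(y)\}$, first when $\psi(x)\neq0$, and then always by linearity.
In other words,
$$
\phi(xy)=-\half\{\psi(x),\psi(y)\}-2\e(xy).
$$
For $x,y,w$ odd, \eqref{cyc} reads $D_{xy,w}+D_{yw,x}+D_{wx,y}=0$.
Using \eqref{wr}, we deduce
$$
\e(xy)\psi(w)+\e(yw)\psi(x)+\e(wx)\psi(y)=0 .
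$$
Choosing $\psi(w)$ outside $k\psi(x)+k\psi(y)$, we get $\e(xy)=0$.
Thus $\e$ is a homomorphism, and \eqref{R2} holds in all cases.

It remains to prove uniqueness.
Condition \eqref{R1} prescribes the products $\psi(x)\psi(y)$ and $\phi(a)\psi(x)$, so it determines $\Phi$ up to sign.
Condition \eqref{R2} for two odd elements fixes the sign, and for an even and an odd element it determines $\e$.
\end{proof}

\begin{rem}
Largeness cannot be dropped.
For $t\neq0,-1$, the four dimensional Jordan superalgebra $D_t$ is simple and unital, and its inner derivations form $\mathfrak{osp}(1|2)\subset\Lf(\C(z))$.
Simplicity would force $\e=0$, and the centre $\ker\Phi$ would then be a proper nonzero ideal.
\end{rem}

\subsection{Splitting the centre}
We now apply Theorem~\ref{rigid} to admissible pairs.

\begin{thm}\label{class}
Let $(A,P)$ be an admissible pair, and let $J$ be a Jordan superalgebra.

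(i) One has $\Inder(J)\cong\Lf(A,P)$ if and only if $J\cong\Jc(A,P)\rtimes_\e Z$ for a commutative associative superalgebra $Z$ and a homomorphism $\e:Z\to A\cap k$.

(ii) Suppose that $J$ is a Lie antialgebra. Then $\ovs(J)\cong\Lf(A,P)$ if and only if $J\cong\Jc(A,P)\times Z$ for a purely even commutative associative algebra $Z$.
\end{thm}

\begin{proof}
Write $\Jc=\Jc(A,P)$ and $\Lf=\Lf(A,P)$.
The ``if'' parts follow from Proposition~\ref{direct}, since $Z$ contributes neither to the inner derivations in (i) nor to the adjoint algebra in (ii).

(i) Identify $\Inder(J)$ with $\Lf$.
Let $\Phi=\phi+\eta\psi$ and $\e$ be given by Theorem~\ref{rigid}, and put
$$
\chi=\half\phi+\e,\qquad Z=Z(J)=\ker\Phi,\qquad W=\Lf J.
$$
Since $\e$ is a homomorphism to an associative algebra, $\e(W)=0$.

\medskip
\noindent
\textit{Step 1: $\Phi(W)=\Phi(J)=\Jc$.}
By \eqref{R1}, $P=\phi(J_0)\psi(J_1)$.
Then \eqref{chi} gives $\chi(J_0)P\subset P$, so $\chi(J_0)\subset A$.
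For $q=\psi(x)$ and $p\in P$, it follows that $\{p,q\}=\phi(o_px)=2\chi(o_px)\in A$.
By \eqref{wr},
$$
q\{p_1,p_2\}=p_2\{p_1,q\}-p_1\{p_2,q\}\in P\qquad\text{for all }p_1,p_2\in P.
$$
As $1\in\{P,P\}$, we get $q\in P$. Therefore
$$
P=\phi(J_0)\psi(J_1)\subset\phi(J_0)P\subset\psi(W_1)\subset\psi(J_1)\subset P ,
$$
and all these spaces coincide.
In particular $\phi(J_0)\subset A$, while $\phi(W_0)\supset\{P,P\}=A$ by \eqref{phio}.
This proves the claim.
It follows that $J=W+Z$ and $\e(J)\subset A\cap k$.

\medskip
\noindent
\textit{Step 2: $W_0=\Lf_0W_0$.}
Choose $c\in W_0$ with $\phi(c)=1$, and put $\sigma(p)=o_pc$.
The second identity of \eqref{key}, with $a=c$, gives
$$
o_pb=\sigma(p\,\phi(b)),\qquad p\in P,\ b\in J_0 .
$$
We have $W=\Lf W=\Lf_1W$.
So $W_1=\sigma(P)$, and $W_0$ is spanned by the elements $o_p\sigma(q)$.
In particular, $c$ generates the $\Lf$-module $W$.

Let $\pi(p,q)$ be the class of $o_p\sigma(q)$ in $W_0/\Lf_0W_0$.
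Applying $2e_{pq}=o_po_q+o_qo_p$ to the elements of $W_0$, we get
$$
\pi(p,hq)+\pi(q,hp)=0\qquad\text{for all }h\in A.
$$
Taking $h=1$ shows that $\pi$ is skewsymmetric, and then $\pi(p,hq)=\pi(hp,q)$.
So $\pi$ factors through $P\otimes_AP\cong P^2$, and is also symmetric.
Hence $\pi=0$.

\medskip
\noindent
\textit{Step 3: $W\cap Z=0$.}
Since $\psi(\sigma(p))=p$, we have $W_1\cap Z=0$.
Let $z\in W_0\cap Z$.
Then $\Phi z=0$ and $\e(z)=0$, so $zJ\subset Z$ by \eqref{R2}.
Hence
\begin{equation}\label{zW}
zW=\Lf(zJ)=0 .
\end{equation}
This applies to $z=e_fc$, because $\phi(e_fc)=0$.
For $b\in W_0$, we have $cb-b\in Z$ by \eqref{R2}, and so
$$
e_fb=e_f(cb)=c\,(e_fb).
$$
By Step 2, $c$ acts on $W_0$ as the identity.
Now \eqref{zW} gives $z=zc=0$.

\medskip
\noindent
\textit{Step 4: $W$ is an ideal.}
The space $\{u\in J\mid uW\subset W\}$ is an $\Lf$-submodule of $J$.
It contains $Z$, since $zW=\Lf(zJ)$ for homogeneous $z\in Z$.
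It contains $c$, since $cW_0=W_0$ and $2c\,\sigma(p)=o_p(c^2)\in W$.
So it contains $W+Z=J$.

Thus $J=W\oplus Z$.
By \eqref{R2}, $\Phi:W\to\Jc$ is an isomorphism of superalgebras, under which $z\in Z$ acts as $\e(z)$.
This proves (i).

\medskip
(ii) Identify $\ovs(J)$ with $\Lf$.
By Proposition~\ref{direct}(ii), $J_1=D_{J_1,J_1}J_1\subset J_0J_1$.
By \eqref{DLA}, the image of the canonical homomorphism \eqref{can} is therefore $\Inder(J)$.

An odd central element of $J$ commutes with $\Lf_0$ in $\ovs(J)$, so it is zero by \eqref{star}.
If $R_x=0$, then $x$ is central. Hence the kernel of \eqref{can} is a purely even ideal.
Such an ideal commutes with $\Lf_1$, so it is zero by \eqref{star} again.

Thus $\Inder(J)\cong\Lf$, and (i) gives $J\cong\Jc\rtimes_\e Z$ with $Z_1=0$.
Finally, the axiom $z(zx)=\half z^2x$ gives $\e(z)^2=\half\e(z)^2$, so $\e=0$.
\end{proof}

\begin{cor}
Let $(A_1,P_1)$ and $(A_2,P_2)$ be admissible pairs, in possibly different fields.
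Every isomorphism $\Lf(A_1,P_1)\to\Lf(A_2,P_2)$ is induced by a unique isomorphism $\Jc(A_1,P_1)\to\Jc(A_2,P_2)$.
In particular, $\Lf_{KN}$ and $\Jc_{KN}$ have the same automorphism group.
\end{cor}

\begin{proof}
Apply the proof of Theorem~\ref{class}(i) to $J=\Jc(A_1,P_1)$.
Its centre is zero, so $\Phi$ is an isomorphism onto $\Jc(A_2,P_2)$.
It induces the given map by \eqref{R1}, and it is unique by Theorem~\ref{rigid}.
\end{proof}

\end{document}
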